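\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{corollary}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[Thm]{Example}
\numberwithin{equation}{section}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\lo}{\mathrm{o}}
\DeclareMathOperator\diver{div}
\DeclareMathOperator\Hess{Hess}
\DeclareMathOperator\sect{Sect}

\begin{document}
\title[Asymptotic Dirichlet problem without smoothing]
{On the asymptotic Dirichlet problem in a Hadamard manifold:
a proof without smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J32, 53C21, 31C45}
\keywords{minimal graph equation, $p$-Laplacian, Dirichlet problem,
Hadamard manifold}

\begin{abstract}
We give a short proof of the theorem of Casteras, Holopainen, and Ripoll on
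the Dirichlet problem at infinity for a class of quasilinear operators that
includes the minimal graph operator and the $p$-Laplacian. The original proof
depends on mollifying an angular function and estimating two derivatives of
the result. Here solutions are compared directly with the unsmoothed angle,
by an argument that takes place in a single ball. The only geometric tools are
the Rauch and Hessian comparison theorems, and four of the seven original
conditions on the curvature bounds are not needed.
\end{abstract}
\maketitle

\section{Introduction}\label{SecIntro}

This paper is concerned with the asymptotic Dirichlet problem for the operator
\begin{equation}\label{Qdef}
\cQ[u]:=\diver\bigl(\cA(|\nabla u|^2)\nabla u\bigr)
\end{equation}
on a Cartan-Hadamard manifold $(M,g)$, that is, on a complete and simply
connected Riemannian manifold of dimension $n\ge2$ with $\sect\le0$. Let
$M(\infty)$ be the sphere at infinity and let $\bar M=M\cup M(\infty)$ carry
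the cone topology, in which it is a closed ball \cite{EO}. The problem is to
find, for a given $h\in C\bigl(M(\infty)\bigr)$, a function $u\in C(\bar M)$
that solves $\cQ[u]=0$ in $M$ and equals $h$ on $M(\infty)$.

Our assumptions on $\cQ$ are those of Casteras, Holopainen, and Ripoll
\cite{CHR}. The function $\cA\colon(0,\infty)\to(0,\infty)$ is smooth,
$t\cA(t^2)\to0$ as $t\to0+$, and there are constants $A_0>0$, $p\ge1$, and
$B_0>-1/2$ such that
\begin{equation}\label{growth}
\cA(t)\le A_0t^{(p-2)/2}\qquad\text{and}\qquad
-\frac1{2t}<\cB(t):=\frac{\cA'(t)}{\cA(t)}\le\frac{B_0}{t}
\end{equation}
for $t>0$. Write $F(X)=\cA(|X|^2)X$ for tangent vectors $X\neq 0$, and
$F(0)=0$. We call $u\in W^{1,p}_{\mathrm{loc}}(\Omega)$ a
\emph{$\cQ$-subsolution} in an open set $\Omega$ if
\begin{equation}\label{Qsub}
\int_\Omega\bigl\langle F(\nabla u),\nabla\eta\bigr\rangle\,dm\le0
\qquad\text{for all non-negative }\eta\in C_0^\infty(\Omega),
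\end{equation}
a \emph{$\cQ$-supersolution} if $-u$ is a $\cQ$-subsolution, and a
\emph{$\cQ$-solution} if it is both. The local theory of the equation enters
through two further assumptions:
\begin{itemize}
\item[(A)] $M$ is the union of an increasing sequence of domains
$\Omega_k\Subset M$ such that every continuous function on $\partial\Omega_k$
has a unique extension in $C(\bar\Omega_k)$ that is a $\cQ$-solution in
$\Omega_k$;
\item[(B)] every locally uniformly bounded sequence of continuous
$\cQ$-solutions has a subsequence converging locally uniformly to a
$\cQ$-solution.
\end{itemize}
The main examples are the minimal graph equation
\begin{equation}\label{min_eqn}
\diver\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=0,
\end{equation}
for which $B_0=0$, and the $p$-Laplace equation with $1<p<\infty$, for which
$B_0=(p-2)/2$. Both satisfy (A) and (B); see \cite{DLR}, \cite{Spruck} for the
former and \cite{HKM} for the latter.

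For the Laplacian and pinched negative curvature, the problem was solved by
Anderson \cite{And}, who constructed the convex sets required by a criterion of
Choi \cite{Choi}, and by Sullivan \cite{Sul}, who used Brownian motion.
Borb\'ely \cite{Bor} and Hsu \cite{Hs}, respectively, carried these two methods
over to unbounded curvature. Ripoll and Telichevesky \cite{RT} adapted the
convexity method to quasilinear operators under the assumption
$\sect\le-k^2<0$; see also \cite{CHR2}. For a method based on integral
estimates we refer to \cite{Va} and \cite{CHR1}, and for a survey to \cite{He}.

The line of work closest to ours begins with Anderson and Schoen \cite{AS}.
They extended the boundary data radially, averaged the extension over balls,
and added a decaying radial function to obtain a barrier. Holopainen \cite{Ho}
applied this construction to the $p$-Laplacian. Holopainen and
V\"ah\"akangas \cite{HoVa} reached much more general curvature bounds by
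letting the radius of averaging depend on the lower bound; see also Ji
\cite{Ji} for the Laplacian. Starting from the derivative estimates of
\cite{HoVa}, Casteras, Holopainen, and Ripoll showed that the same barrier
works for the operators \eqref{Qdef}. Their principal application is as
follows. Throughout the paper $o\in M$ is fixed and $\rho=d(o,\cdot)$.

\begin{Thm}\cite[Theorem 1.5]{CHR}\label{thm1}
Let $\phi>1$ and $\varepsilon>0$. If the Cartan-Hadamard manifold $M$ satisfies
\[
-\rho^{2(\phi-2)-\varepsilon}\le\sect\le-\frac{\phi(\phi-1)}{\rho^2}
\]
outside a compact set, then the asymptotic Dirichlet problem for
\eqref{min_eqn} has a unique solution for each $h\in C\bigl(M(\infty)\bigr)$.
\end{Thm}

To state their general result, let $a,b\colon[0,\infty)\to[0,\infty)$ be smooth
functions with $a\le b$, and define $f_a$ by
\[
f_a''=a^2f_a,\qquad f_a(0)=0,\qquad f_a'(0)=1.
\]
We suppose that, for some positive constants $T_1$, $C_1$, and $C_4$,
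\begin{align}
&a(t)\ge C_1/t\quad\text{for }t\ge T_1,\tag{H1}\label{H1}\\
&\lim_{t\to\infty}b'(t)/b(t)^2=0,\tag{H2}\label{H2}\\
&\lim_{t\to\infty}t^{1+C_4}b(t)/f_a'(t)=0,\tag{H3}\label{H3}
\end{align}
and we put
\[
\phi_1=\frac{1+\sqrt{1+4C_1^2}}{2}>1.
\]

\begin{Thm}\label{ThmMain}
Let $M$ be a Cartan-Hadamard manifold of dimension $n\ge2$ such that
\begin{equation}\label{curv}
-b\bigl(\rho(x)\bigr)^2\le\sect_x(P)\le-a\bigl(\rho(x)\bigr)^2
\end{equation}
for every $x\in M$ and every plane $P\subset T_xM$, where $a$ and $b$ satisfy
\eqref{H1}--\eqref{H3}. Let $\cQ$ be as above, with
$B_0<\tfrac12\bigl((n-1)\phi_1-1\bigr)$. Then for each
$h\in C\bigl(M(\infty)\bigr)$ there is exactly one $u\in C(\bar M)$ that is a
$\cQ$-solution in $M$ and equals $h$ on $M(\infty)$.
\end{Thm}

This contains the main theorem of \cite{CHR}, Theorem 1.6, where $b$ is
monotonic and seven conditions (A1)--(A7) are imposed. Indeed, \eqref{H1}
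follows from (A1), and \eqref{H2} and \eqref{H3} are (A6) and (A7). We use
neither the monotonicity nor (A2)--(A5). As in \cite{CHR}, the restriction on
$B_0$ disappears when the curvature stays away from zero.

\begin{corollary}\cite[Corollary 1.7]{CHR}\label{cor1}
Let $k>0$ and $\varepsilon>0$. If the Cartan-Hadamard manifold $M$ satisfies
\[
-\rho^{-2-\varepsilon}e^{2k\rho}\le\sect\le-k^2
\]
outside a compact set, then the asymptotic Dirichlet problem for $\cQ$ has a
unique solution for each $h\in C\bigl(M(\infty)\bigr)$, whatever the value of
$B_0$.
\end{corollary}

Our purpose is to prove Theorem~\ref{ThmMain} simply. The natural barrier at
$x_0\in M(\infty)$ is $\varphi=\theta+\rho^{-\delta}$, where $\theta$ is the
angle to $x_0$ seen from $o$. The curvature bounds give no usable estimate for
the Hessian of $\theta$, and this is why the angle is mollified in \cite{HoVa}
and \cite{CHR}. We observe that $\varphi$ need not be a supersolution in order
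to bound a solution $u$. It suffices to look at a point $y$ where $u/\varphi$
is largest. On one ball centered at $y$ we replace $\theta$ by a paraboloid in
$d(y,\cdot)$ that lies below $\theta$ at the center and above $\theta$ on the
boundary. This turns $\varphi$ into an explicit supersolution, and the
comparison principle excludes the maximum at $y$. Only the oscillation of
$\theta$ on the ball matters. Thus the mollifying operator, the volume
estimates, and the derivative bounds \cite[Lemmas 3.16--3.18]{HoVa} on which
\cite{CHR} relies are all avoided, and no convex sets or iteration take their
place.

Several ingredients are borrowed. The term $\rho^{-\delta}$ and the length
scale $1/b$ come from \cite{HoVa}. Perturbing a radial function by a small
function of the distance to another point is the basic step in Anderson's
construction of convex sets \cite{And}, \cite{Bor}, \cite{RT}. Local
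modifications that cross a given function between the center and the boundary
of a ball are familiar from Richberg's gluing technique \cite{Ri}, \cite{HLP},
and testing at an extremal point is standard in the theory of viscosity
solutions. The comparison principle and the exhaustion argument are the usual
ones, as in \cite{CHR}.

Finally, the hypotheses cannot simply be omitted. For the $p$-Laplacian the
bound on $B_0$ becomes $p<1+(n-1)\phi_1$, which is sharp by
\cite[Example 2]{Va}, and the examples in \cite{HR} show that solvability may
fail if one assumes only $\sect\le-1$.

\section{Preliminaries}\label{sec_preli}

This section contains the comparison principle, the comparison theorems from
Riemannian geometry that we use, and a lemma on the functions $f_a$ and $b$.
The proof of the first is standard; cf.\ \cite[Lemma 3.18]{HKM} and
\cite[Lemma 2.1]{CHR}.

\begin{Lem}\label{lem_comp}
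Let $\Omega\Subset M$ be open, and let $u,v\in C(\bar\Omega)$ be a
$\cQ$-subsolution and a $\cQ$-supersolution in $\Omega$, respectively. If
$u\le v$ on $\partial\Omega$, then $u\le v$ in $\Omega$.
\end{Lem}

\begin{proof}
For $\varepsilon>0$ the function $\eta=\max(u-v-\varepsilon,0)$ belongs to
$W^{1,p}(\Omega)$ and has compact support in $\Omega$. Since
$|F(X)|\le A_0|X|^{p-1}$, it is admissible in \eqref{Qsub} by approximation,
and so
\[
\int_{\{\eta>0\}}\bigl\langle F(\nabla u)-F(\nabla v),
\nabla u-\nabla v\bigr\rangle\,dm\le0.
\]
By \eqref{growth}, $s\cA(s^2)$ is strictly increasing. Hence $F$ is the
gradient of the strictly convex function $X\mapsto\int_0^{|X|}s\cA(s^2)\,ds$,
and the integrand is positive wherever $\nabla u\ne\nabla v$. Therefore
$\nabla\eta=0$ a.e., and $\eta=0$ because its support is compact. Now let
$\varepsilon\to0$.
\end{proof}

For $x\in\bar M\setminus\{o\}$ let $\Pi(x)$ be the initial vector of the unit
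speed geodesic from $o$ to $x$. The map $\Pi$ into the unit sphere of $T_oM$ is
continuous in the cone topology. Note that $f_a$ is increasing with
$f_a(t)\ge t$, and write
\[
H=f_a'/f_a>0.
\]
We use the Rauch and Hessian comparison theorems (see \cite{GW}) in the
following form. The upper bound in \eqref{curv} implies that
\begin{equation}\label{upper}
|d\Pi|\le\frac1{f_a(\rho)}\qquad\text{and}\qquad
\Hess\rho\ge H(\rho)\,(g-d\rho\otimes d\rho)
\end{equation}
in $M\setminus\{o\}$. If $\sigma=d(y,\cdot)$ and $\sect\ge-k^2$ in a ball
$B(y,r)$, where $k>0$, then the smooth function $\sigma^2/2$ satisfies
\begin{equation}\label{lower}
\Hess(\sigma^2/2)\le kr\coth(kr)\,g\le(1+kr)\,g\qquad\text{in }B(y,r).
\end{equation}

The next lemma says that $f_a$ grows almost as fast as $t^{\phi_1}$ or faster,
and that $b$ and $f_a$ change by bounded factors on the scale $1/b$.

\begin{Lem}\label{lem_ode}
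Assume \eqref{H1} and \eqref{H2}.
\begin{itemize}
\item[(a)] We have $\liminf_{t\to\infty}tH(t)\ge\phi_1$, and
$t^\gamma/f_a(t)\to0$ for every $\gamma<\phi_1$.
\item[(b)] There is a constant $c$ such that, for all large $t$, the number
$r=1/b(t)$ satisfies $r\le t/2$ and
\[
\tfrac12b(t)\le b(s)\le2b(t),\qquad f_a(s)\le c\,f_a(t-r)
\qquad\text{whenever }|s-t|\le r.
\]
\end{itemize}
\end{Lem}

\begin{proof}
(a) Let $W=t^{\phi_1}f_a'-\phi_1t^{\phi_1-1}f_a$. Since
$\phi_1(\phi_1-1)=C_1^2$, we have $W'=t^{\phi_1}(a^2-C_1^2t^{-2})f_a\ge0$ for
$t\ge T_1$. Hence
\[
tH(t)-\phi_1=\frac{W(t)}{t^{\phi_1-1}f_a(t)}
\ge\frac{W(T_1)}{t^{\phi_1-1}f_a(t)}\longrightarrow0.
\]
The second claim follows by integrating $H=(\log f_a)'$.

(b) Condition \eqref{H2} means that $(1/b)'\to0$. For large $t$ this gives
$r\le t/2$, and then $|1/b(s)-r|\le r/2$ for $|s-t|\le r$. The bounds on $b(s)$
follow. Since $H'=a^2-H^2\le b^2-H^2$, the quotient $q=H/b$ satisfies
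\[
q'=H'/b+H\,(1/b)'\le b\,(1-q^2+q)
\]
for large $t$. The right-hand side is negative when $q\ge2$, so $q$ is bounded
near infinity, say by $q_0$. Thus
\[
\log\frac{f_a(s)}{f_a(t-r)}\le\int_{t-r}^{t+r}H\le2r\cdot2q_0b(t)=4q_0.
\qedhere
\]
\end{proof}

The following examples, which correspond to those in \cite[Section 2]{CHR},
reduce Theorem~\ref{thm1} and Corollary~\ref{cor1} to Theorem~\ref{ThmMain}. It
is enough to give $a$ and $b$ for large $t$. Indeed, \eqref{curv} will then hold
on all of $M$ once $a$ is cut off to zero and $b$ is enlarged on a bounded
interval.

\begin{example}
In Theorem~\ref{thm1} we may decrease $\varepsilon$ so that
$\varepsilon<2\phi-2$. Take $a(t)=\sqrt{\phi(\phi-1)}/t$ and
$b(t)=t^{\phi-2-\varepsilon/2}$. Then \eqref{H1} holds with $\phi_1=\phi$, and
\eqref{H2} holds since $tb(t)\to\infty$. For large $t$ we have
$f_a(t)=c_1t^\phi+c_2t^{1-\phi}$, where $c_1>0$ because $f_a(t)\ge t$. This
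gives \eqref{H3} for $C_4<\varepsilon/2$. The value $B_0=0$ is admissible since
$(n-1)\phi>1$.
\end{example}

\begin{example}
In Corollary~\ref{cor1} take $a(t)=k$ and $b(t)=t^{-1-\varepsilon/2}e^{kt}$.
Then \eqref{H2} is clear, and $f_a(t)=c_1e^{kt}+c_2e^{-kt}$ for large $t$, with
$c_1>0$, so \eqref{H3} holds for $C_4<\varepsilon/2$. Condition \eqref{H1}
holds for any $C_1$ with a suitable $T_1$, so $\phi_1$ can be made arbitrarily
large.
\end{example}

\section{Construction of local barriers}\label{sec_barrier}

From now on the hypotheses of Theorem~\ref{ThmMain} are in force. Since
$1+2B_0<(n-1)\phi_1$, we can fix $0<\delta<\min(C_4,\phi_1-1)$ so small that
\begin{equation}\label{delta}
(1+2B_0)\lambda<n-1,\qquad\text{where }\lambda=\frac{1+\delta}{\phi_1}.
\end{equation}
Given $x_0\in M(\infty)$, set
\begin{equation}\label{phi}
\theta(x)=\sphericalangle\bigl(\Pi(x_0),\Pi(x)\bigr)\qquad\text{and}\qquad
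\varphi=\theta+\rho^{-\delta},
\end{equation}
with $\varphi(o)=\infty$ and $\rho^{-\delta}=0$ on $M(\infty)$. Then
$\varphi\colon\bar M\to[0,\infty]$ is continuous and vanishes exactly at $x_0$.

\begin{Lem}\label{lem_local}
There exists $R>0$ with the following property. If $y\in M$ and $\rho(y)>R$,
then there are an open ball $B$ centered at $y$, with $o\notin\bar B$, and a
function $v\in C^\infty(\bar B)$ such that
\begin{itemize}
\item[(i)] $v(y)<\varphi(y)$, $\ v\ge\varphi$ on $\partial B$, and
$v\ge\varphi/2$ in $\bar B$;
\item[(ii)] $\Lambda v$ is a $\cQ$-supersolution in $B$ for every constant
$\Lambda>0$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $t=\rho(y)$ be large and put
\[
r=\frac1{b(t)},\qquad B=B(y,r),\qquad\sigma=d(y,\cdot),\qquad
\omega=\frac{r}{f_a(t-r)}.
\]
We define
\[
v=w+\rho^{-\delta},\qquad\text{where}\quad
w=\theta(y)+\omega\Bigl(\frac{2\sigma^2}{r^2}-1\Bigr).
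\]
Below, $\lo(1)$ denotes quantities that tend to $0$ as $t\to\infty$, uniformly
in $y\in\partial B(o,t)$ and on $\bar B$. None of them depends on $\Lambda$.
Write $\mu=\delta\rho^{-1-\delta}$ and $H=H(\rho)$. In $\bar B$ we have
$|\rho-t|\le r$ and $\rho\ge t/2\ge r$. Lemma~\ref{lem_ode} and \eqref{H3},
together with $1+\delta<\phi_1$ and $\delta<C_4$, therefore give
\begin{equation}\label{small}
\frac\omega r\le\frac{c}{f_a(\rho)}=\lo(1)\,\mu,\qquad
\frac{\omega}{r^2}\le\frac{2c\,b(\rho)}{f_a(\rho)}
=\frac{2c\,b(\rho)}{f_a'(\rho)}\,H=\lo(1)\,\mu H.
\end{equation}

(i) By \eqref{upper}, $\Pi$ maps each radius of $B$ to a curve of length at
most $\omega$ in the unit sphere. Hence $|\theta-\theta(y)|\le\omega$ in
$\bar B$. Now $w(y)=\theta(y)-\omega<\theta(y)$, while
$w=\theta(y)+\omega\ge\theta$ on $\partial B$. Moreover,
$w\ge\theta-2\omega$ in $\bar B$, and $\omega=\lo(1)\rho^{-\delta}$ by
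\eqref{small} since $r\le\rho$. Thus $v\ge\varphi-2\omega\ge\varphi/2$ for
large $t$.

(ii) By Lemma~\ref{lem_ode}(b) we may apply \eqref{lower} with $k=2/r$.
Combined with \eqref{small}, this yields
\[
|\nabla w|\le\frac{4\omega}{r}=\lo(1)\,\mu,\qquad
\Hess w\le\frac{12\omega}{r^2}\,g=\lo(1)\,\mu H\,g.
\]
For the radial term we have
\[
\nabla\rho^{-\delta}=-\mu\nabla\rho,\qquad
\Hess\rho^{-\delta}
=\mu\Bigl(\frac{1+\delta}{\rho}\,d\rho\otimes d\rho-\Hess\rho\Bigr),
\]
and $(1+\delta)/\rho\le(\lambda+\lo(1))H$ by Lemma~\ref{lem_ode}(a). Adding
these and using \eqref{upper}, we find that
$|\nabla v+\mu\nabla\rho|=\lo(1)\,\mu$ and
\[
\Hess v\le\mu H\bigl(\lambda\,d\rho\otimes d\rho-(g-d\rho\otimes d\rho)
+\lo(1)\,g\bigr).
\]
In particular $\nabla v\ne0$ for large $t$. At a point of $B$ choose an
orthonormal basis $e_1,\dots,e_n$ with $e_n=\nabla v/|\nabla v|$. Then
$|e_n+\nabla\rho|=\lo(1)$, so the numbers $v_{ii}=\Hess v(e_i,e_i)$ satisfy
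\[
v_{ii}\le\mu H\bigl(-1+\lo(1)\bigr)\quad(i<n),\qquad
v_{nn}\le\mu H\bigl(\lambda+\lo(1)\bigr).
\]
With $\tau=\Lambda^2|\nabla v|^2$ and $\kappa=1+2\tau\cB(\tau)$, the chain rule
gives
\[
\cQ[\Lambda v]=\Lambda\cA(\tau)\Bigl(\sum_{i<n}v_{ii}+\kappa\,v_{nn}\Bigr).
\]
By \eqref{growth} we have $0<\kappa\le1+2B_0$ for every $\Lambda$, and hence
\[
\cQ[\Lambda v]\le\Lambda\cA(\tau)\,\mu H
\bigl(-(n-1)+(1+2B_0)\lambda+\lo(1)\bigr).
\]
By \eqref{delta} this is negative once $t$ exceeds some $R$ that does not
depend on $\Lambda$.
\end{proof}

It follows that $\varphi$ obeys the comparison principle up to a factor $2$.

\begin{Lem}\label{lem_barrier}
Let $\Omega\Subset M$ be open, let $u\in C(\bar\Omega)$ be a $\cQ$-subsolution
in $\Omega$, and let $L>0$. If $u\le L\varphi$ on $\partial\Omega$ and on
$\Omega\cap\bar B(o,R)$, then $u\le2L\varphi$ in $\Omega$.
\end{Lem}

\begin{proof}
The function $u/\varphi$, read as $0$ at $o$, is continuous on $\bar\Omega$.
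Let $\Lambda$ be its maximum, attained at $y$, and suppose that $\Lambda>2L$.
Then $y\in\Omega$ and $\rho(y)>R$. With $B$ and $v$ from
Lemma~\ref{lem_local} we have
\[
u\le\Lambda\varphi\le\Lambda v\quad\text{on }\partial B\cap\bar\Omega,
\qquad
u\le L\varphi\le\tfrac12\Lambda\varphi\le\Lambda v
\quad\text{on }\bar B\cap\partial\Omega.
\]
These two sets cover $\partial(B\cap\Omega)$, so $u\le\Lambda v$ in
$B\cap\Omega$ by Lemma~\ref{lem_comp}. But then
\[
u(y)\le\Lambda v(y)<\Lambda\varphi(y)=u(y),
\]
which is impossible.
\end{proof}

\section{Proof of Theorem \ref{ThmMain}}\label{Proof_main}

Extend $h$ to a continuous function on $\bar M$, again called $h$, and let
$N=\max_{\bar M}|h|$. By (A) there are $\cQ$-solutions
$u_k\in C(\bar\Omega_k)$ with $u_k=h$ on $\partial\Omega_k$. Constants are
$\cQ$-solutions, so $|u_k|\le N$ by Lemma~\ref{lem_comp}. Using (B) and a
diagonal process, we may assume that $u_k\to u$ locally uniformly, where
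$u\in C(M)$ is a $\cQ$-solution.

Fix $x_0\in M(\infty)$ and $\varepsilon>0$, and let $\varphi$ and $R$ be as in
Section~\ref{sec_barrier}. The set
\[
K=\bar B(o,R)\cup\{x\in\bar M\colon|h(x)-h(x_0)|\ge\varepsilon\}
\]
is compact and does not contain $x_0$. Hence there is $L>0$ such that
$L\varphi\ge2N$ on $K$. For every $k$, the inequality
\[
|u_k-h(x_0)|-\varepsilon\le L\varphi
\]
holds on $K\cap\bar\Omega_k$ by the choice of $L$, and on
$\partial\Omega_k\setminus K$ because $u_k=h$ there. Applying
Lemma~\ref{lem_barrier} to the two $\cQ$-solutions
$\pm\bigl(u_k-h(x_0)\bigr)-\varepsilon$ and letting $k\to\infty$, we obtain
\[
|u-h(x_0)|\le\varepsilon+2L\varphi\qquad\text{in }M.
\]
Since $\varphi(x)\to0$ as $x\to x_0$ and $\varepsilon$ is arbitrary,
$u(x)\to h(x_0)$ as $x\to x_0$. This holds for every $x_0\in M(\infty)$, so
setting $u=h$ on $M(\infty)$ gives a solution $u\in C(\bar M)$.

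Let $\tilde u\in C(\bar M)$ be any solution with the same boundary values. For
$\varepsilon>0$ the set $\{|u-\tilde u|\ge\varepsilon\}$ is a compact subset of
$M$. Thus $|u-\tilde u|\le\varepsilon$ on all large spheres centered at $o$,
and by Lemma~\ref{lem_comp} also inside them. Hence $\tilde u=u$, and the
theorem is proved.\qed

\end{document}
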